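\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{\textbf{Exact infrared bounds on the gluon propagator of higher dimensional Yang-Mills theory in the Gribov region}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $SU(N)$ lattice Yang-Mills theory in any dimension $D\geq2$, in the logarithmic Landau gauge and with the path integral restricted to the Gribov region. For $g^2N>96(D-1)$ we show that the complete action, including the Haar measure, the Faddeev-Popov determinant and the horizon function, is uniformly convex. The gluon propagator is then bounded uniformly in momentum and volume. In the same regime we prove that the dimension two condensates do not vanish, and that the zero momentum limit of the exact propagator is bounded by an expression of the tree-level Refined Gribov-Zwanziger form. This bound goes to zero with the source of the auxiliary field condensate. Hence, contrary to the expectation based on one-loop condensates, the strongly coupled Gribov-Zwanziger measure has no decoupling solution in any dimension. The bounds extend to the scalar field obtained by reduction from five to four dimensions.
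\end{abstract}

\section{Introduction}

How gluons propagate over large distances is a basic question for any description of confinement. In the Landau gauge, it cannot be separated from the existence of gauge copies. Gribov \cite{Gribov} proposed to integrate only over the region $\Omega$ where the Faddeev-Popov operator is positive, and Zwanziger \cite{Z89} encoded this restriction in a horizon function $H$ with coefficient $\gamma^4$. At tree level, the resulting gluon propagator vanishes at zero momentum.

Simulations in three and four dimensions find instead a finite, non-zero value \cite{CM}, known as decoupling behavior. The Refined Gribov-Zwanziger action \cite{RGZ} reproduces it by means of two masses, $m_A^2$ for the gluon and $J=M^2$ for the auxiliary fields, which are attributed to dimension two condensates. Guimaraes, Pereira and Sorella \cite{GPS} carried this reasoning to $D>4$. They found non-zero condensates at one loop, inferred that the propagator decouples, and suggested a lattice test at strong coupling. Later work on the refined theory includes one-loop computations of the effective potential \cite{vac} and of the propagator \cite{dBP}, and identities at fixed gauge field \cite{Tedesco}. See \cite{review} for a current review.

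Much less is known without approximation. Zwanziger's bound on the constant mode \cite{Z91} allows the zero momentum propagator to grow like $L^{D-2}$ with the lattice size, and his argument that it vanishes needs an analyticity hypothesis. The bounds of \cite{CM} need numerical input. The strongest unconditional result we know is the finiteness of $\int d^Dk\,\DD(k)/k^2$ \cite{Z12}. It forces the propagator $\DD(k)$ to vanish at the origin only for $D=2$. For $D>4$ it is compatible even with a massless pole.

Here we treat the strong coupling regime exactly. We use the Wilson action and define the gauge field as the logarithm of the link variable \cite{NF,IMMSS}. In lattice units, and with $g$ absorbed in the gauge field, our assumption is
\begin{equation}
m^2\equiv m_A^2+\frac{N}{12}-\frac{8(D-1)}{g^2}>0\,.
\label{m2}
\end{equation}
No gluon mass has to be put in by hand: for $m_A=0$ this reads $g^2N>96(D-1)$. For all $D\geq2$, $N\geq 2$, $\gamma\geq0$ and $J\geq0$ we prove that
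\begin{equation}
\DD(k)\leq\frac1{m^2}\qquad\text{for every momentum and every volume.}
\label{res1}
\end{equation}
For $\gamma>0$ we prove that both condensates are non-zero and that, in infinite volume,
\begin{equation}
\limsup_{k\to0}\DD(k)\leq\frac{J}{m^2J+2N\gamma^4}\,.
\label{res2}
\end{equation}
The right-hand side is the tree-level refined propagator at $k=0$, with $m_A^2$ replaced by $m^2$.

Two parts of the picture of \cite{GPS}, the condensates and the infrared finiteness, are thus established non-perturbatively. The third, a non-zero value at the origin generated by the condensates, fails in this regime: by \eqref{res2}, the propagator vanishes at the origin when the source $J$ is removed.

The proofs rest on convexity. The Gribov region is convex in the continuum \cite{Z82}. On the lattice, Greensite, Olejn\'ik and Zwanziger \cite{GOZ} proved convexity for $SU(2)$, with the linear definition of the gauge field and links restricted to a hemisphere. With the logarithmic definition we find that the whole region, and the whole action on it, are convex for every $N$. The idea of dominating the Wilson action by the curvature of the group was used for the measure without gauge fixing by Shen, Zhu and Zhu \cite{SZZ}.

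Sect.~2 defines the lattice theory. Sect.~3 establishes convexity and \eqref{res1}, Sect.~4 deals with the condensates, and Sect.~5 proves \eqref{res2}. In Sect.~6 we relate the Gribov-Zwanziger measure to the plain restriction to $\Omega$. Sect.~7 treats the reduction from five to four dimensions, and Sect.~8 discusses the scope of the results.

\section{The Gribov-Zwanziger framework on the lattice}

Take a periodic lattice with unit spacing, side $L\geq3$ and $V=L^D$ sites. On $su(N)$ we use the product $X\cdot Y=-2\,\tr XY$ and an orthonormal basis $T^b$, so that $\sum_b(\ad T^b)^2=-N$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ include sums over sites or links and over all further indices.

The link $e=(x,\mu)$ carries $U_e=\exp A_e$, with $A_e$ in
\begin{equation}
\mathcal B=\{X\in su(N):\ \|\ad X\|_{\rm op}<2\pi\}\,.
\end{equation}
This set is open, bounded and convex. By the standard description of conjugacy classes through the Weyl alcove, the exponential maps it diffeomorphically onto $SU(N)$ minus a null set. The Haar measure is $\rho(A_e)\,dA_e$. We set
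\begin{equation}
\rho(A_e)=\det\frac{\sinh(\ad A_e/2)}{\ad A_e/2}\,,\qquad
c(A_e)=\frac{\ad A_e}{2}\coth\frac{\ad A_e}{2}\,,\qquad
S_W=\frac{2}{g^2}\sum_p\mathrm{Re}\,\tr(1-U_p)\,.
\end{equation}

For a site field $\omega$, write $\nabla_e\omega=\omega_{x+\mu}-\omega_x$ and $\bar\omega_e=(\omega_{x+\mu}+\omega_x)/2$. An infinitesimal gauge transformation changes $A_e$ by
\begin{equation}
\nabla^A_e\omega=c(A_e)\nabla_e\omega+[A_e,\bar\omega_e]\,.
\end{equation}
The stationary points of $\|A\|^2/2$ on a gauge orbit lie in the space $\mathcal T=\{A:\nabla^\dagger A=0\}$ of transverse fields, of dimension $n\leq DV(N^2-1)$. The Hessian there is the Faddeev-Popov operator $\M=\nabla^\dagger\nabla^A$ \cite{NF,IMMSS}:
\begin{equation}
(\omega,\M\omega)=(\nabla\omega,c(A)\nabla\omega)+(\nabla\omega,[A,\bar\omega])\,.
\label{FP}
\end{equation}
The Leibniz rule $\nabla[\omega,\psi]=[\nabla\omega,\bar\psi]+[\bar\omega,\nabla\psi]$ gives
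\begin{equation}
(\nabla\omega,[a,\bar\psi])=(\nabla\psi,[a,\bar\omega])\qquad\text{for } a\in\mathcal T\,.
\label{sym}
\end{equation}
Thus $\M$ is symmetric and annihilates constants. Its determinant, inverse and strict positivity will refer to fields of zero mean. The Gribov region is
\begin{equation}
\Omega=\{A\in\mathcal T:\ A_e\in\mathcal B\ \text{for all } e,\ \ \M(A)>0\}\,.
\end{equation}

For $\alpha=(\nu,b)$ define the constant link field $E^\alpha_{x,\mu}=\delta_{\mu\nu}T^b$. Let $B^\alpha$ be the zero mean part of
\begin{equation}
\big((\nabla^A)^\dagger E^\alpha\big)_x=\big(c(A_{x-\nu,\nu})-c(A_{x,\nu})\big)T^b+[T^b,\check A_{x,\nu}]\,,\qquad
\check A_{x,\nu}=\tfrac12(A_{x,\nu}+A_{x-\nu,\nu})\,.
\label{B}
\end{equation}
The lattice horizon function \cite{Z94,NF}, with the source $J\geq0$ included, is
\begin{equation}
H(A)=\big(B,(\M+J)^{-1}B\big)-\big(E,c(A)E\big)\,.
\label{H}
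\end{equation}
In the naive continuum limit the second term becomes the usual constant $DV(N^2-1)$, so the horizon condition reads $\langle H\rangle=0$. The shift $\M\to\M+J$ is what the term $-J(\bar\varphi\varphi-\bar\omega\omega)$ of the local action produces when the auxiliary fields are integrated out.

We study the probability measure $d\mu=Z^{-1}e^{-\Sigma}dA$ on $\Omega$, where
\begin{equation}
\Sigma=\Sigma_0+\gamma^4H\,,\qquad
\Sigma_0=S_W-\sum_e\ln\rho(A_e)-\ln\det\M+\frac{m_A^2}{2}\|A\|^2\,.
\label{action}
\end{equation}
For $\gamma=m_A=0$ this is Gribov's restricted Faddeev-Popov measure. For $\gamma>0$ and $m_A=J=0$ it is the Gribov-Zwanziger measure, and in general it is the refined one. It is invariant under translations and global color rotations, so $\langle A\rangle=0$. With $\tilde A_\mu(k)=V^{-1/2}\sum_xe^{-ikx}A_{x,\mu}$, the propagator is defined by
\begin{equation}
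\langle\tilde A^a_\mu(k)\tilde A^b_\nu(k)^*\rangle=\delta^{ab}\DD_{\mu\nu}(k)\,.
\end{equation}
We denote by $\DD(k)$ the average of this matrix over the transverse polarizations.

From now on \eqref{m2} is assumed. The constants $C$ and $c_0>0$ may change from line to line. They do not depend on $L$, and they are uniform on compact sets of parameters $(1/g^2,\gamma,m_A^2,J)$ obeying \eqref{m2}.

\section{Convexity and infrared finiteness in $D$ dimensions}

We examine the terms of \eqref{action} in turn, denoting by $\delta^2$ the second derivative along a line $A+ta$. On a given link, introduce the Hermitian matrices $X=\ad A_e/2\pi i$ and $Y=\ad a_e/2\pi i$. Then $\|X\|_{\rm op}<1$ and $\tr Y^2=N|a_e|^2/4\pi^2$. For integers $l\geq1$ the matrices $R_\pm=(l\pm X)^{-1}$ are positive.

\paragraph{The Faddeev-Popov determinant.} The partial fraction expansion of the cotangent gives
\begin{equation}
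c=\pi X\cot\pi X=1-\sum_{l\geq1}\big(lR_++lR_--2\big)\leq1\,.
\label{cot}
\end{equation}
Since $\delta^2R_\pm=2R_\pm YR_\pm YR_\pm\geq0$, the map $c$ is concave in the sense of matrices. By \eqref{FP}, so is $A\mapsto\M(A)$. Hence $\Omega$ is convex, and it contains $A=0$. As $-\ln\det$ is convex and decreasing on positive matrices, $-\ln\det\M$ is convex on $\Omega$.

\paragraph{The Haar measure.} We have $\rho=\prod_l\det(1+X/l)\det(1-X/l)$. In a basis where $X$ is diagonal, with eigenvalues $x_i$,
\begin{equation}
-\delta^2\ln\rho=\sum_{l,i,j}|Y_{ij}|^2\left[\frac{1}{(l+x_i)(l+x_j)}+\frac{1}{(l-x_i)(l-x_j)}\right]
\geq\sum_l\frac{2}{l^2}\,\tr Y^2=\frac N{12}|a_e|^2\,.
\end{equation}
The inequality holds because the two fractions are positive and their product is at least $l^{-4}$.

\paragraph{The Wilson action.} By Duhamel's formula, $\delta^2\tr U_p$ is a sum over ordered pairs $e,e'$ of links of $p$. Each term is an average of traces $\pm\tr(u\,a_e\,u'a_{e'})$ with $u,u'$ unitary, so its modulus is at most $|a_e||a_{e'}|/2$. Therefore $|\delta^2\tr U_p|\leq2\sum_{e\in p}|a_e|^2$. A link occurs in $2(D-1)$ plaquettes, whence
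\begin{equation}
|\delta^2S_W|\leq\frac{8(D-1)}{g^2}\|a\|^2\,.
\end{equation}

\paragraph{The horizon function.} Completing the square in \eqref{H} gives $H(A)=\max_\chi\Phi(A,\chi)$, where the fields $\chi^\alpha$ have zero mean and
\begin{eqnarray}
\Phi(A,\chi)&=&2(E,\nabla^A\chi)-(\chi,(\M+J)\chi)-(E,cE)\nonumber\\
&=&-(W,c(A)W)+(2E-\nabla\chi,[A,\bar\chi])-J\|\chi\|^2\,,\qquad W=E-\nabla\chi\,.
\label{Phi}
\end{eqnarray}
The maximum is attained at $\chi(A)=(\M+J)^{-1}B$. For fixed $\chi$, $\Phi$ is convex in $A$ because $c$ is concave. So $H$ is convex too.

\medskip
Adding the contributions, we obtain on all of $\Omega$
\begin{equation}
\delta^2\Sigma\geq\delta^2\Sigma_0\geq m^2\|a\|^2\,.
\label{convex}
\end{equation}
For a probability density $e^{-\Sigma}/Z$ on an open convex set, with Hessian of $\Sigma$ at least $m^2$, the Brascamp-Lieb inequality \cite{BL} states that
\begin{equation}
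\langle f^2\rangle-\langle f\rangle^2\leq m^{-2}\,\langle\|\mathrm{grad}f\|^2\rangle\,.
\label{BL}
\end{equation}
Taking $f$ linear in $A$ gives the matrix inequality
\begin{equation}
0\leq\DD_{\mu\nu}(k)\leq\frac{\delta_{\mu\nu}}{m^2}\qquad\text{for all } k \text{ and } L\,,
\label{finite}
\end{equation}
which proves \eqref{res1}. Some comments are in order.

\begin{itemize}
\item The bound includes $k=0$ and holds already for Gribov's measure, $\gamma=m_A=0$. At infinite coupling it gives $\DD(k)\leq12/N$ in every dimension.

\item Along any sequence $L\to\infty$, a subsequence of the propagators converges weakly to a bounded function on the Brillouin zone. We call any such limit an infinite-volume propagator.

\item For $D>4$ some restriction on the coupling is to be expected, since the weakly coupled theory is believed to be in a massless phase \cite{Creutz}.
\end{itemize}

We record two facts for later use. First, color invariance makes $A=0$ a stationary point of $\Sigma$ and of $\Sigma_0$, hence their minimum. Second, inserting in \eqref{FP} a field supported at one site shows that $\sum_{e\ni x}c(A_e)\geq0$ on $\Omega$. With \eqref{cot}, this gives $c(A_e)\geq-(2D-1)$, which keeps $A_e$ in a fixed compact convex subset of $\mathcal B$. Therefore
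\begin{equation}
\|\M(A)\|_{\rm op}\leq C\,,\qquad\|c(A_e')-c(A_e)\|_{\rm op}\leq C|A'_e-A_e|\qquad\text{for } A,A'\in\Omega\,.
\label{lip}
\end{equation}

\section{The condensates beyond perturbation theory}

As in \cite{GPS}, the condensates are derivatives of the vacuum energy $-V^{-1}\ln Z$ with respect to the sources. With $\chi=\chi(A)$, they are
\begin{equation}
\langle A^a_\mu A^a_\mu\rangle=\frac1V\langle\|A\|^2\rangle\,,\qquad
\langle\bar\varphi\varphi-\bar\omega\omega\rangle=\frac1V\frac{\partial\ln Z}{\partial J}=\frac{\gamma^4}{V}\langle\|\chi\|^2\rangle\,.
\end{equation}

We begin with an upper bound. For $0<s<1$ we have $s\Omega\subset\Omega$, so $\int_\Omega e^{-\Sigma(sA)}dA\leq s^{-n}Z$. Jensen's inequality gives $\langle\Sigma(A)-\Sigma(sA)\rangle\leq-n\ln s$, and the integrand is non-negative. Dividing by $1-s$ and letting $s\to1$, Fatou's lemma yields
\begin{equation}
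\langle(A,\mathrm{grad}\,\Sigma)\rangle\leq n\,.
\end{equation}
The contribution of $\Sigma_0$ is non-negative. For that of $H$, convexity of $\Phi(\cdot,\chi)$ and maximality of $\chi$ give
\begin{equation}
(A,\mathrm{grad}\,H)\geq\Phi(A,\chi)-\Phi(0,\chi)\geq\Phi(A,0)-\Phi(0,\chi)\geq\|\nabla\chi\|^2+J\|\chi\|^2\,.
\end{equation}
The last step uses $c\leq1$ and $(E,\nabla\chi)=0$. Hence
\begin{equation}
\gamma^4\big\langle\|\nabla\chi\|^2+J\|\chi\|^2\big\rangle\leq DV(N^2-1)\,.
\label{sumrule}
\end{equation}

For the lower bound, we show that the measure cannot concentrate near $\check A=0$. Choose $n_0\geq V/9$ plaquettes parallel to the $12$ plane, with no common vertices and with base points $x_p$. For $\tau\in[0,\varepsilon]^{n_0}$, let $a^\tau\in\mathcal T$ be the field in which $\tau_pT^1$ circulates around each chosen plaquette $p$.

The contribution of one plaquette to $(\nabla\omega,[a^\tau,\bar\omega])$ or to $(E,[a^\tau,\bar\omega])$ does not change if a constant is added to $\omega$. Subtracting $\omega_{x_p}$, we can bound it by the gradients of $\omega$ on that plaquette. Thus
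\begin{equation}
|(\nabla\omega,[a^\tau,\bar\omega])|\leq C\varepsilon\|\nabla\omega\|^2\,,\qquad
|(E,[a^\tau,\bar\omega])|\leq C\varepsilon\|E\|\,\|\nabla\omega\|\,.
\end{equation}
Also $c(a^\tau)\geq1-C\varepsilon^2$. For a fixed small $\varepsilon$, eqs.~\eqref{FP} and \eqref{Phi} then give $\M(a^\tau)\geq\M(0)/2$ and $H(a^\tau)\leq0=H(0)+\|E\|^2$. So $a^\tau\in\Omega$ and $\Sigma(a^\tau)\leq\Sigma(0)+CV$. By convexity and $\Sigma(0)\leq\Sigma(A)$,
\begin{equation}
\Sigma\big(\tfrac12(A+a^\tau)\big)\leq\Sigma(A)+CV\qquad\text{for all } A\in\Omega\,.
\label{mid}
\end{equation}

Put $u_p(A)=2\,T^1\cdot\check A_{x_p,1}$, so that $u(a^\tau)=\tau$, and let $\mathcal N=\{A\in\Omega:|u(A)|^2\leq\eta^2n_0\}$. A given configuration belongs to $\frac12(\mathcal N+a^\tau)$ only if $\tau$ lies in a certain ball of radius $\eta\sqrt{n_0}$, whose volume is at most $(5\eta)^{n_0}$. Together with \eqref{mid}, this gives
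\begin{equation}
\varepsilon^{n_0}\,2^{-n}e^{-CV}\mu(\mathcal N)\leq\int d\tau\ \mu\big(\tfrac12(\mathcal N+a^\tau)\big)\leq(5\eta)^{n_0}\,.
\end{equation}
For a small $\eta$ independent of $L$ we get $\mu(\mathcal N)\leq1/2$. Hence $\langle\|A\|^2\rangle\geq\langle\|\check A_1\|^2\rangle\geq c_0V$.

The two terms of \eqref{B}, viewed as matrices acting on $T^b$, are symmetric and antisymmetric respectively, and so are orthogonal. By \eqref{finite}, the constant part of $\check A_1$ has mean square norm at most $(N^2-1)/m^2$. Therefore $\langle\|B\|^2\rangle\geq N\langle\|\check A_1\|^2\rangle-C$. Finally, \eqref{lip} gives $\|\chi\|\geq\|B\|/(C+J)$. For all large $L$ we conclude that
\begin{equation}
\langle A^a_\mu A^a_\mu\rangle\geq c_0\,,\qquad\langle\bar\varphi\varphi-\bar\omega\omega\rangle\geq c_0\gamma^4\,.
\label{cond}
\end{equation}
These bounds on the bare condensates hold in every dimension, uniformly as $J\to0$. The second is the non-perturbative counterpart of the one-loop result of \cite{GPS}.

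\section{The gluon propagator at vanishing momentum}

The precise form of \eqref{res2} is as follows. Let $L\to\infty$ along a sequence. The parameters may depend on $L$, provided they converge to limits with $m^2>0$, $\gamma>0$ and $J\geq0$. Then every infinite-volume propagator obeys
\begin{equation}
\lim_{\kappa\to0}\ \operatorname*{ess\,sup}_{|k|\leq\kappa}\DD(k)\leq\Delta\equiv\frac{J}{m^2J+2N\gamma^4}\,.
\label{main}
\end{equation}
The reason is that $H$ acts as a Coulomb energy for $A$, which the field $\chi$ cannot screen because of \eqref{sym}. To prove this we perturb the long wavelength modes slightly, and compare the resulting increase of the action with the entropy available. In this section $C$ may also depend on a lower bound for $\gamma$.

\paragraph{An entropy inequality.} For $A,A'\in\Omega$ put $a=A'-A$, and define the Taylor remainder
\begin{equation}
\mathcal R_\Sigma=\Sigma(A')-\Sigma(A)-(a,\mathrm{grad}\,\Sigma(A))\,.
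\end{equation}
Define $\mathcal R_H\geq0$ likewise. By \eqref{convex},
\begin{equation}
\mathcal R_\Sigma\geq\frac{m^2}{2}\|a\|^2+\gamma^4\mathcal R_H\,.
\label{RS}
\end{equation}
Let $\mu'=f\,dA$ be a probability measure with bounded density relative to $\mu$. Its relative entropy is $K(\mu'|\mu)=\int f\ln f+\langle\Sigma\rangle_{\mu'}+\ln Z\geq0$. Draw the pair $(A,A')$ from the coupling of $\mu$ and $\mu'$ which minimizes $\EE\|a\|^2$. Then
\begin{equation}
\EE\,\mathcal R_\Sigma\leq K(\mu'|\mu)\,.
\label{transport}
\end{equation}
This is a known transport inequality \cite{CE}, and we recall why it holds. McCann's theorem \cite{McCann} states that the density $f_s$ of $A+sa$ has $\int f_s\ln f_s$ convex in $s\in[0,1]$. Since $K(f_s\,dA|\mu)\geq0$, it follows that
\begin{equation}
\EE\big[(1-s)\Sigma(A)+s\Sigma(A')-\Sigma(A+sa)\big]\leq sK(\mu'|\mu)\,.
\end{equation}
The integrand is non-negative. Dividing by $s$ and applying Fatou's lemma as $s\to0$ gives \eqref{transport}.

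\paragraph{The remainder of the horizon function.} Let $\chi=\chi(A)$ and $W=E-\nabla\chi$. For any fields $\psi^\alpha$ of zero mean,
\begin{equation}
H(A')\geq\Phi(A',\chi+\psi)=\Phi(A',\chi)+\partial_\chi\Phi(A',\chi)\psi-(\psi,(\M(A')+J)\psi)\,.
\end{equation}
The first term is at least $H(A)+(a,\mathrm{grad}\,H(A))$, by convexity of $\Phi(\cdot,\chi)$. By \eqref{Phi} and \eqref{sym}, the second equals $2(\nabla\psi,c(A')W)+2(W,[A',\bar\psi])-2J(\chi,\psi)$, an expression which vanishes when $A'$ is replaced by $A$. Therefore
\begin{equation}
\mathcal R_H\geq2(E,[a,\bar\psi])-J\|\psi\|^2-(\psi,\M(A')\psi)+2\big(\nabla\psi,(c(A')-c(A))W\big)-2(\nabla\chi,[a,\bar\psi])\,.
\label{RH}
\end{equation}
The first two terms will produce $\Delta$. The last three will be negligible at small momentum.

\paragraph{Choice of the perturbation.} Fix $\kappa\leq1$ and a cube $Q\subset\{0<|k|\leq\kappa\}$. Let $P$ be the orthogonal projector on the modes of $\mathcal T$ with momentum in $Q\cup(-Q)$, let $r$ be its rank, and put $\mathcal S=\langle\|PA\|^2\rangle$. Then $r/V$ has a positive limit, and $\mathcal S/r\leq1/m^2$ is the average of $\DD(k)$ over $Q$.

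We perturb $\mu$ by conditioning on a noisy observation of these modes, a device borrowed from stochastic localization \cite{loc}. Draw $A'$ from $\mu$, draw an independent standard Gaussian vector $\xi$ in the range of $P$, and set
\begin{equation}
y=tPA'+\xi\,,\qquad0<t\leq1\,.
\end{equation}
Given $y$, the law of $A'$ is $\mu_y\propto\exp[t(y,A')-t^2\|PA'\|^2/2]\,\mu$. The average of $K(\mu_y|\mu)$ is the mutual information of $A'$ and $y$. This equals $t^2\mathcal S/2$ minus the relative entropy of the law of $y$ with respect to that of $\xi$, so it is at most $t^2\mathcal S/2$.

For each $y$, couple $A\sim\mu$ optimally to $A'\sim\mu_y$, and let $\EE$ now include the average over $y$. The law of $A$ is $\mu$ for every $y$, so \emph{$A$ and $y$ are independent}. From this and \eqref{transport},
\begin{equation}
\EE\,\mathcal R_\Sigma\leq\tfrac12t^2\mathcal S\,,\qquad\EE(a,y)=t\mathcal S\,,\qquad\EE\|y\|^2=r+t^2\mathcal S\,.
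\label{channel}
\end{equation}
In \eqref{RH} we choose
\begin{equation}
\psi^{(\nu,b)}_x=t\lambda\,[T^b,y_{x,\nu}]\,,\qquad\lambda=\frac1{m^2J+2N\gamma^4}\,.
\end{equation}
Then $\|\psi\|^2=Nt^2\lambda^2\|y\|^2$. With \eqref{RS} and \eqref{channel} we obtain
\begin{equation}
\EE\|a\|^2\leq Ct^2r\,,\qquad\EE\|\psi\|^2\leq Ct^2r\,,\qquad\EE\|\nabla\psi\|^2\leq C\kappa^2t^2r\,.
\label{sizes}
\end{equation}
Here and below, $C$ is independent of $\kappa$, $Q$, $t$ and of the cutoff $\delta$ to be introduced.

\paragraph{Estimate of the terms.} We have $\sum_b[[T^b,y],T^b]=Ny$, and averaging $y$ over the ends of a link changes it by at most $\kappa\|y\|/2$ in norm. Hence
\begin{equation}
\EE\,2(E,[a,\bar\psi])\geq2N\lambda t^2\mathcal S-C\kappa t^2r\,.
\label{lead}
\end{equation}
By \eqref{FP} and \eqref{sizes}, $\EE(\psi,\M(A')\psi)\leq C\kappa t^2r$.

For the other terms we use independence. Let $F_e$ be a function of $y$ and $G_e$ a translation covariant function of $A$. The Cauchy-Schwarz inequality gives
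\begin{equation}
\EE\sum_e|a_e||F_e||G_e|\leq C\left(\EE\|a\|^2\ \EE\|F\|^2\ \frac{\EE\|G\|^2}{V}\right)^{1/2}.
\label{CS}
\end{equation}
Since $\EE\|W\|^2\leq CV$ by \eqref{sumrule}, eqs.~\eqref{lip} and \eqref{CS} bound the expectation of the fourth term of \eqref{RH} in modulus by $C\kappa t^2r$.

For the last term, let $\sigma_L$ be the distribution of $V^{-1}\EE\|\nabla\chi\|^2$ over the momenta $q$. Its total mass is at most $C$ by \eqref{sumrule}. We pass once and for all to a subsequence along which $\sigma_L$ converges weakly to a finite measure $\sigma$. Take $0<\delta<\sqrt\kappa$ and split $\chi=\chi_1+\chi_2+\chi_3$ according to $|q|\leq\delta$, $\delta<|q|\leq\sqrt\kappa$ and $|q|>\sqrt\kappa$.

\begin{itemize}
\item For $\chi_3$, transversality of $a$ gives $(\nabla\chi_3,[a,\bar\psi])=(\nabla\psi,[a,\bar\chi_3])$. As $\EE\|\chi_3\|^2\leq CV/\kappa$, eq.~\eqref{CS} bounds the contribution by $C\sqrt\kappa\,t^2r$.

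\item For $\chi_2$, eq.~\eqref{CS} directly gives the bound $Ct^2r\,\sigma_L(\delta\leq|q|\leq\sqrt\kappa)^{1/2}$.

\item The part $\chi_1$ needs a separate argument, because $\sigma$ may have an atom at $q=0$. Since $\psi$ has zero expectation and is independent of $A$, we may replace $[a,\bar\psi]$ by $\Xi=[A',\bar\psi]$. By translation invariance, the Fourier components $\tilde\Xi(q)$ with $q\neq0$ have zero expectation. They are functions of $(A',\xi)$ with squared gradient at most $C(\|A'\|^2+\|y\|^2)/V$. The joint law of $(A',\xi)$ obeys \eqref{BL} with $m^2$ replaced by $\min(m^2,1)$, so $\EE|\tilde\Xi(q)|^2\leq C$. There are at most $C\delta^DV$ momenta with $0<|q|\leq\delta$. By \eqref{sumrule} and Cauchy-Schwarz, the contribution is at most $C\delta^{D/2}V$.
\end{itemize}

\paragraph{The bound.} Put $\theta=m^2J\lambda$. Then $\theta+2N\gamma^4\lambda=1$ and $\theta^2/m^2+2N\gamma^4J\lambda^2=\Delta$. In \eqref{RS} we use
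\begin{equation}
\frac{m^2}2\|a\|^2\geq\theta t(a,y)-\frac{\theta^2t^2}{2m^2}\|y\|^2\,.
\end{equation}
Combining this with \eqref{RH}, \eqref{channel}, \eqref{lead} and the error estimates, we find
\begin{equation}
\frac{t^2\mathcal S}2\geq t^2\mathcal S-\frac{t^2\Delta}{2}(r+t^2\mathcal S)-Ct^2r\left[\sqrt\kappa+\sigma_L(\delta\leq|q|\leq\sqrt\kappa)^{1/2}\right]-C\delta^{D/2}V\,.
\end{equation}
Divide by $t^2r/2$ and take the limits $L\to\infty$, $\delta\to0$ and $t\to0$, in this order. The shell is closed, so the upper limit of its $\sigma_L$ mass is at most its $\sigma$ mass. The result is
\begin{equation}
\frac1{|Q|}\int_Qd^Dk\ \DD(k)\leq\Delta+C\left[\sqrt\kappa+\sigma(0<|q|\leq\sqrt\kappa)^{1/2}\right].
\end{equation}
The right-hand side does not depend on $Q$. By Lebesgue's differentiation theorem it bounds $\DD(k)$ for almost every $|k|\leq\kappa$. The bracket tends to zero with $\kappa$, since $\sigma$ is finite and the punctured balls shrink to the empty set. This proves \eqref{main}.

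\medskip
For $m_A=0$ and $g^2N>96(D-1)$, the consequences are the following.

\begin{itemize}
\item For every $\gamma>0$ and every $D$, the propagator of the Gribov-Zwanziger measure vanishes as $k\to0$. This includes any solution $\gamma(L)$ of the gap equation with a positive limit.

\item The conclusion is the same whether $J$ is removed before, together with or after the infinite-volume limit; the last case follows by taking a diagonal sequence. It also holds if $J$ is removed after $k\to0$, because $\Delta\leq J/2N\gamma^4$. A non-zero value at the origin is therefore not generated spontaneously.

\item By \eqref{cond}, the condensates are non-zero in all these cases. Their presence does not imply decoupling.
\end{itemize}

\section{The horizon condition and the restriction to the Gribov region}

The horizon term is meant to reproduce the plain restriction to $\Omega$, that is, the measure $\mu_0$ with $\gamma=0$. We now show that it does so whenever the horizon condition holds. The first step is a finite-volume version of Zwanziger's Bloch wave argument for the sign of $H$ \cite{Z94}.

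Fix $A\in\Omega$, $\alpha=(\nu,b)$ and a real site field $z$. Let $\M_p$ be $\M$ with its hopping terms in the directions $\pm\nu$ multiplied by $e^{\pm ip}$. Using the Hermitian product, set
\begin{equation}
f(p)=(w,\M_pw)\,,\qquad w=T^b-ipz\,.
\end{equation}
For $p=2\pi/L$ we have $\M_p=e^{-ipx_\nu}\M e^{ipx_\nu}$, so $f(2\pi/L)\geq0$. Complex conjugation shows that $f$ is even, and $f(0)=0$. By \eqref{lip}, its fourth derivative is bounded by $C(V+\|z\|^2)$ for $|p|\leq\pi$.

To find the quadratic term, note that $f$ is the form \eqref{FP} with the following replacements on the links of direction $\nu$:
\begin{eqnarray}
\nabla w&\to&\cos\tfrac p2\,\nabla w+2i\sin\tfrac p2\,\bar w=ip(T^b-\nabla z)+p^2\bar z+O(p^3)\,,\nonumber\\
\bar w&\to&\cos\tfrac p2\,\bar w+\tfrac i2\sin\tfrac p2\,\nabla w=T^b-ip\bar z+O(p^2)\,.
\end{eqnarray}
With $W=E^\alpha-\nabla z$, the coefficient of $p^2$ is $(W,cW)-(2E^\alpha-\nabla z,[A,\bar z])$. This is minus the $\alpha$ term of \eqref{Phi} at $J=0$ and $\chi^\alpha=z$. Taylor's theorem and a sum over $\alpha$ now give
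\begin{equation}
\Phi(A,\chi)\leq\frac{C_0}{L^2}\big(V+\|\chi\|^2\big)-J\|\chi\|^2\,,
\end{equation}
where $C_0$ depends only on $D$ and $N$. Hence $H\leq C_0V/L^2$ on all of $\Omega$ as soon as $J\geq C_0/L^2$.

We use such a $J$ as a vanishing infrared regulator. We say that the horizon condition holds at $\gamma>0$ if, along some sequence $L\to\infty$,
\begin{equation}
\gamma(L)\to\gamma\,,\qquad C_0/L^2\leq J(L)\to0\,,\qquad\langle H\rangle/V\to0\,.
\label{hc}
\end{equation}
In that case
\begin{equation}
K(\mu|\mu_0)=-\gamma^4\langle H\rangle_\mu-\ln\big\langle e^{-\gamma^4H}\big\rangle_{\mu_0}\leq\gamma^4\left(\frac{C_0V}{L^2}-\langle H\rangle_\mu\right)=o(V)\,.
\end{equation}
Since $H\geq-\|E\|^2$, the density of $\mu$ relative to $\mu_0$ is bounded. Eqs.~\eqref{RS} and \eqref{transport}, applied to $\mu_0$, give a coupling of the two measures with $\EE\|A-A'\|^2=o(V)$. Both are translation invariant and the fields are bounded, so their two-point functions have the same limits along the sequence.

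Together with \eqref{main}, this gives an alternative for Gribov's measure itself. Either the horizon condition \eqref{hc} has no solution with $\gamma>0$, or the propagator of $\mu_0$, taken along the corresponding sequence, vanishes as $k\to0$. A non-zero Gribov parameter and decoupling exclude each other under \eqref{m2}.

\section{Dimensional reduction from $D=5$ to $D=4$ and the scalar propagator}

The reduction considered in \cite{GPS} corresponds to giving the fifth direction period one. On the links of that direction $\nabla\omega=0$ and $\bar\omega=\omega$. The field $\phi_x=A_{x,5}$ is an adjoint scalar, and $\M$ is the four dimensional Faddeev-Popov operator. The terms of \eqref{H} with $\nu=5$ become
\begin{equation}
\sum_b\big([T^b,\phi],(\M+J)^{-1}[T^b,\phi]\big)-\sum_x\tr c(\phi_x)\,,
\end{equation}
with the constant mode omitted in the first sum. Up to a local potential, this is the matter coupling proposed in \cite{matter}, with its two parameters equal to $\gamma$ and $J$.

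The arguments of Sect.~3, the sum rule \eqref{sumrule} and Sect.~5 carry over with three observations. Links are counted with multiplicity in the plaquettes. The Lipschitz bound in \eqref{lip} is available only on links with distinct ends, but it is only used multiplied by $\nabla\psi$, which vanishes on the others. Momenta are four dimensional, so $\delta^{D/2}$ becomes $\delta^2$.

We may take $P$ to project on the scalar modes alone, since it still commutes with translations. With $m^2=m_A^2+N/12-32/g^2>0$, the scalar propagator therefore obeys
\begin{equation}
\DD_\phi(k)\leq\frac1{m^2}\,,\qquad\lim_{\kappa\to0}\ \operatorname*{ess\,sup}_{|k|\leq\kappa}\DD_\phi(k)\leq\frac{J}{m^2J+2N\gamma^4}\,,
\end{equation}
the second bound holding in infinite volume for $\gamma>0$. The zero momentum value of the tree-level scalar propagator of \cite{matter,GPS}, with $m^2$ as the scalar mass term, is thus an exact upper bound for the reduced lattice theory.

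\section{Conclusions}

In the logarithmic lattice Landau gauge, the Gribov region is convex, and at strong coupling the full action on it is uniformly convex. This gives exact control of the gluon propagator in every dimension. It is infrared finite, with the explicit bound \eqref{finite}, and the dimension two condensates are non-zero, as anticipated at one loop in \cite{GPS}. The condensates do not, however, produce a non-zero propagator at the origin. For $\gamma>0$ such a value requires an explicit mass $J$ for the auxiliary fields, and it is limited by \eqref{main}.

The results have definite limits. They hold at fixed lattice spacing under \eqref{m2}, and they say nothing about the continuum limit in three or four dimensions. The measure \eqref{action} counts all copies inside $\Omega$, as Gribov's prescription does, whereas simulations keep one copy per orbit. There is thus no conflict with the decoupling seen numerically at infinite coupling, where the discretization and the choice of copies are known to matter \cite{sc}. We have not determined the rate at which the propagator vanishes. Nor have we proved a positive lower bound at $k\to0$ for $\gamma=0$ or for $J>0$.

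For Gribov's measure, the next question is whether \eqref{hc} has a solution with $\gamma>0$. If it does, Sect.~6 shows that the propagator of that measure vanishes at the origin as well.

\end{document}
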